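\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{indentfirst}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\D}{\nabla}
\newcommand{\p}{\partial}
\let\div\undefined
\DeclareMathOperator{\div}{div}
\DeclareMathOperator{\ip}{ip}
\DeclareMathOperator{\isp}{sip}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spt}{spt}
\renewcommand{\bar}{\overline}
\renewcommand{\tilde}{\widetilde}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the isoperimetric criterion for proper weak inverse mean curvature flow}
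\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
	We give a short proof of K.~Xu's theorem that proper weak solutions of the inverse mean curvature flow exist on manifolds with non-degenerate isoperimetric profile. Beyond the basic theory of Huisken and Ilmanen, the proof consists of a conformal change of metric and one test function. It also gives the quantitative form of the theorem, in all dimensions.
\end{abstract}

\section{Introduction}

A family of hypersurfaces moves by inverse mean curvature flow (IMCF) if its outward normal speed is $1/H$. For the level sets of a function $u$, this means that
\begin{equation}\label{eq:level_set}
	\div\Big(\frac{\D u}{|\D u|}\Big)=|\D u|.
\end{equation}
Huisken and Ilmanen \cite{HI} introduced weak solutions of \eqref{eq:level_set} in their proof of the Riemannian Penrose inequality. The solutions needed in applications are the \textit{proper} ones, whose sub-level sets are precompact. It is shown in \cite{HI} that they exist whenever there is a proper subsolution. A second construction, by $p$-harmonic approximation, was found by Moser \cite{Moser} and carried to manifolds under curvature assumptions in \cite{KN,MRS}; see \cite{BMRSX} for corrections and improvements to \cite{MRS}. Xu \cite{Xu} found a criterion that involves isoperimetry alone.

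\begin{defn}
	The isoperimetric profile of $(M,g)$ is the function
	\[\ip(v)=\inf\big\{P(E): E\subset\subset M,\ |E|=v\big\},\]
	where $P(E)$ and $|E|$ are the perimeter and the volume of $E$.
\end{defn}

The purpose of this paper is to give a simple proof of his result.

\begin{theorem}[{Xu \cite[Theorem 1.2]{Xu}}]\label{thm:main}
	Suppose that $(M,g)$ is complete, connected, non-compact and of infinite volume, and that
	\begin{equation}\label{eq:hyp}
		\liminf_{v\to\infty}\ip(v)=\infty,\qquad
		\int_0^{v_0}\frac{dv}{\ip(v)}<\infty\ \ \text{for some }v_0>0.
	\end{equation}
	Then every smooth precompact domain $E_0$ is the initial condition of a proper weak solution of IMCF, which is unique on $M\setminus E_0$.
\end{theorem}

We also obtain the quantitative version \cite[Theorem 4.1]{Xu}, which bounds the sub-level sets and allows $\liminf_{v\to\infty}\ip(v)$ to be finite; see Theorem \ref{thm:quant}. This version underlies the recent existence theory for continuous metrics \cite{FGP}. Under a Euclidean isoperimetric inequality, the same computation recovers the optimal growth rate found in \cite{Xu_thesis,BMRSX}; see Remark \ref{rmk:growth}.

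We know of two earlier proofs of Theorem \ref{thm:main}. In \cite{Xu}, cones are attached to an exhaustion of $M$, and the flow on each new manifold is estimated as long as it stays in the unmodified region. One must then show that it does not jump out of this region. That step takes an existence theory for minimizing hulls, the convergence properties of level sets, and a maximum principle for varifolds. The second proof, in \cite[Section 7.2]{Xu_obstacle}, starts from the existence of maximal solutions. These are built from flows with an outer obstacle, whose construction requires a blow-up analysis, a Liouville theorem and parabolic estimates.

\vspace{12pt}

Let us describe the present proof. We make a large bounded domain complete by a conformal metric $\tilde g\geq g$ which equals $g$ up to distance $k$ from $E_0$, and we solve the flow for $\tilde g$. Let $F_\rho$ be the part of $\{u<t\}$ at distance more than $\rho$ from $E_0$. One test function in the definition of weak solution gives
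\begin{equation}\label{eq:intro_key}
	P(F_\rho)\leq-(1+e^t)\frac{d}{d\rho}|F_\rho|\qquad\text{for a.e. }\rho\in(0,k),
\end{equation}
where both sides are measured with $g$. The point is that \eqref{eq:intro_key} holds \textit{whether or not the flow has entered the modified region}: the right side only involves the region where $\tilde g=g$, and the left side can only decrease when $\tilde g$ is replaced by $g$. Thus jumps never have to be discussed. As $\rho\to0$, \eqref{eq:intro_key} bounds the perimeter of $\{u<t\}$, and hence its volume. Integrated in $\rho$, it bounds the diameter. No minimizing hulls, obstacle problems or regularity results for level sets are involved.

Several ingredients have earlier sources. Enlarging the metric to make a bounded domain complete goes back to the proof of \cite[Theorem 3.1]{HI}, and a conformal factor is a weight of the kind used as a ``soft obstacle'' in \cite{Xu_obstacle}. Here it never has to converge to a hard obstacle. Deducing a diameter bound from an inequality of the form \eqref{eq:intro_key} is the idea of \cite[Lemma 4.4]{Xu}, which is related to \cite[Proposition 3.1]{FM}; there the inequality comes from comparison of sets and a Gronwall iteration. Our test function is suggested by the familiar divergence form $\div(e^{-u}\D u/|\D u|)=0$ of \eqref{eq:level_set}. \\

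\textbf{Organization of the paper}. Section \ref{sec:imcf} states the results quoted from \cite{HI} and carries out the test function computation. Section \ref{sec:prep} contains an elementary lemma on the profile and the conformal change. The theorems are proved in Section \ref{sec:exist}. \\

\textbf{Notations}. Manifolds are smooth, without boundary, and of dimension $n\geq2$. Throughout, $(M,g)$ is complete, connected and of infinite volume, and $E_0$ is a nonempty precompact open set with smooth boundary. For a function $u$ we write $E_t(u)=\{u<t\}$, or just $E_t$. The perimeter $P(E)$ is the total variation of $\chi_E$ in $(M,g)$. Recall that it is subadditive under unions, and that total variation is lower semicontinuous under $L^1_{loc}$ convergence; see \cite[Chapter 12]{Maggi}.

\section{Weak solutions of the flow}\label{sec:imcf}

In this section $N$ is any Riemannian manifold, and all quantities refer to its metric.

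\begin{defn}[weak solution, {\cite[Section 1]{HI}}]\label{def:weak} {\ }

	A locally Lipschitz function $u$ on an open set $\Omega\subset N$ is a weak solution (resp.\ subsolution) in $\Omega$ if
	\begin{equation}\label{eq:weak}
		\int_K\big(|\D u|+u|\D u|\big)\leq\int_K\big(|\D v|+v|\D u|\big)
	\end{equation}
	for every locally Lipschitz $v$ (resp.\ every such $v\leq u$) that equals $u$ outside a compact set $K\subset\Omega$.

	A weak (sub)solution on $N$ with initial condition $E_0$ is a locally Lipschitz function $u$ on $N$ with $\{u<0\}=E_0$ that is a weak (sub)solution in $N\setminus\bar{E_0}$. It is proper if $E_t(u)\subset\subset N$ for all $t$.
\end{defn}

The following theorem collects everything that we quote about the flow.

\begin{theorem}[Huisken--Ilmanen]\label{thm:HI} {\ }

	(1) \textup{(Existence, \cite[Theorem 3.1]{HI}.)} Let $N$ be complete, connected and non-compact, and suppose that it carries a proper weak subsolution with some precompact initial condition. Then every $E_0$ is the initial condition of a proper weak solution $u$, and
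	\begin{equation}\label{eq:gradient}
		|\D u(x)|\leq\max_{\p E_0}|H|+\frac{C(n)}r\qquad\text{for a.e. }x\in N\setminus E_0\text{ and }0<r<\sigma(x).
	\end{equation}
	Here $H$ is the mean curvature of $\p E_0$, and $\sigma$ is the local radius of \cite[Definition 3.3]{HI}. On a compact set, $\sigma$ has a positive lower bound that depends only on the metric in a fixed neighborhood of that set.

	(2) \textup{(Compactness, \cite[Theorem 2.1]{HI}.)} Let $u_k$ be weak solutions in open sets $\Omega_k\subset N$ that increase to $\Omega$. If $u_k\to u$ locally uniformly, with locally uniformly bounded gradients, then $u$ is a weak solution in $\Omega$.

	(3) \textup{(Uniqueness, \cite[Theorem 2.2]{HI}.)} If $N$ is connected and non-compact, then two proper weak solutions with initial condition $E_0$ agree on $N\setminus E_0$.
\end{theorem}

All our estimates come from the next inequality, which is of Caccioppoli type.

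\begin{lemma}\label{lemma:test}
	Let $u$ be a proper weak solution on $N$ with initial condition $E_0$, and let $t>0$. Let $\phi\geq0$ be locally Lipschitz and vanish near $\bar{E_0}$, and let $\eta:\RR\to[0,1]$ be smooth and non-increasing, with $\eta=0$ on $[t,\infty)$. Then
	\begin{equation}\label{eq:test}
		\int_N\big|\D\big(\phi\,\eta(u)\big)\big|\leq\int_{E_t}\big(1+e^{t-u}\big)|\D\phi|.
	\end{equation}
\end{lemma}
\begin{proof}
	Put $\psi(s)=e^{t-s}\eta(s)$, so that $\psi'+\psi=e^{t-s}\eta'\leq-|\eta'|$. The function $v=u+\epsilon\phi\,\psi(u)$ equals $u$ outside the compact set $K=\bar{E_t}\cap\spt\phi\subset N\setminus\bar{E_0}$. For small $\epsilon>0$ we have $1+\epsilon\phi\,\psi'(u)\geq0$, and therefore
	\[|\D v|\leq\big(1+\epsilon\phi\,\psi'(u)\big)|\D u|+\epsilon\,\psi(u)|\D\phi|.\]
	Inserting this in \eqref{eq:weak} and dividing by $\epsilon$, we find
	\[0\leq\int_K\phi\,\big(\psi'(u)+\psi(u)\big)|\D u|+\int_K\psi(u)|\D\phi|
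	\leq-\int_N\phi\,|\D(\eta(u))|+\int_{E_t}e^{t-u}|\D\phi|.\]
	Since $0\leq\eta(u)\leq\chi_{E_t}$, the product rule gives \eqref{eq:test}.
\end{proof}

\section{Isoperimetric profile and conformal completion}\label{sec:prep}

Following \cite{Xu}, we write $\isp^{-1}(a)=\sup\{|E|: E\subset\subset M,\ P(E)\leq a\}$. The first lemma is known from \cite[Section 3.1]{Xu}, where it is derived from a continuity theorem. We give a direct argument.

\begin{lemma}\label{lemma:profile}
	Suppose $0<a<\liminf_{v\to\infty}\ip(v)$. Then $\isp^{-1}(a)<\infty$, and $\inf_{v\geq v_1}\ip(v)>0$ for every $v_1>0$.
\end{lemma}
\begin{proof}
	The first claim holds because $\ip(v)>a$ for all large $v$. If the second fails, there are precompact sets $G_1,G_2,\dots$ with $|G_j|\geq v_1$ and $P(G_j)\leq2^{-j}a$. Any finite union of them has perimeter at most $a$, hence volume at most $\isp^{-1}(a)$. So the sets $U_m=\bigcup_{j\geq m}G_j$ satisfy
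	\[v_1\leq|U_m|\leq\isp^{-1}(a),\qquad P(U_m)\leq2^{1-m}a.\]
	They decrease to a set $U$ with $0<|U|<\infty$ and $P(U)=0$. As $M$ is connected, $\chi_U$ is a.e.\ constant. This contradicts $|M|=\infty$.
\end{proof}

The second lemma provides the manifolds on which we solve the flow.

\begin{lemma}\label{lemma:conformal}
	For each compact $K\subset M$ there are a connected open set $W\supset K$ and a smooth function $f:W\to(0,1]$, with $f=1$ on $K$, such that $(W,f^{-2}g)$ satisfies the hypotheses of Theorem \ref{thm:HI}\,(1).
\end{lemma}
\begin{proof}
	Take a connected smooth precompact domain $W\supset K$. Its boundary is nonempty since $M$ is connected and non-compact. Choose $f$ to equal $1$ on $K$ and $\dist(\cdot,\p W)$ near $\p W$. Put $\tilde g=f^{-2}g$ and $w=\frac12\log(\delta/f)$, with $\delta>0$. Near $\p W$ we have $|\tilde\D w|_{\tilde g}=\frac12$, and $w\to\infty$ at $\p W$. Hence $w$ is proper on $W$ and $\tilde g$ is complete.

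	Near $\p W$, the $\tilde g$-unit vector field in the direction of $\tilde\D w$ is $\nu=-f\D f$, and
	\[\div_{\tilde g}\nu=-f^n\div_g\big(f^{1-n}\D f\big)=n-1-f\Delta_gf.\]
	For small $\delta$ we thus have $\div_{\tilde g}\nu\geq\frac12=|\tilde\D w|_{\tilde g}$ on $\{f\leq\delta\}=\{w\geq0\}$. If $v\leq w$ and $w-v$ has compact support in $\{w>0\}$, then, computing with $\tilde g$,
	\[\int\big(|\tilde\D w|-|\tilde\D v|\big)\leq\int\big\langle\nu,\tilde\D(w-v)\big\rangle=\int(v-w)\div_{\tilde g}\nu\leq\int(v-w)|\tilde\D w|.\]
	So $w$ is a proper weak subsolution with initial condition $\{f>\delta\}\subset\subset W$.
\end{proof}

\section{The existence theorem}\label{sec:exist}

Fix $E_0\subset\subset M$ and let $d=\dist_g(\cdot,E_0)$. We prove the following quantitative statement.

\begin{theorem}\label{thm:quant}
	Suppose $\int_0^{v_0}dv/\ip(v)<\infty$ for some $v_0>0$. Then there is a weak solution $u$ on $M$ with initial condition $E_0$ such that, for every $t>0$ with
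	\begin{equation}\label{eq:time}
		e^tP(E_0)<\liminf_{v\to\infty}\ip(v),
	\end{equation}
	we have
	\begin{equation}\label{eq:bound}
		E_t(u)\subset\big\{d\leq(1+e^t)L(t)\big\},\qquad L(t):=\int_0^{\isp^{-1}(e^tP(E_0))}\frac{dv}{\ip(v)}<\infty.
	\end{equation}
\end{theorem}

This contains \cite[Theorem 4.1]{Xu}. Indeed, if $P(E_0)<A<\liminf_{v\to\infty}\ip(v)$, then \eqref{eq:time} holds for all $t\leq\log(A/P(E_0))$. If moreover $E_0\subset B(x_0,r_0)$, then \eqref{eq:bound} implies the inclusion $E_t\subset B\big(x_0,r_0+2+(2+e^t)L(t)\big)$ stated there.

\subsection{Proof of Theorem \ref{thm:quant}}

The finiteness of $L(t)$ follows from Lemma \ref{lemma:profile}, with $a=e^tP(E_0)$ and $v_1=v_0$.

For $k\in\NN$, let $W_k$ and $f_k$ be given by Lemma \ref{lemma:conformal} for $K=\{d\leq k\}$. Let $u_k$ be the proper weak solution on $(W_k,f_k^{-2}g)$ with initial condition $E_0$ given by Theorem \ref{thm:HI}\,(1). Its values inside $E_0$ play no role, so we take $u_k=-\dist_g(\cdot,\p E_0)$ there. From now on, all gradients, integrals, volumes and perimeters refer to $g$.

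\begin{lemma}\label{lemma:diameter}
	Let $t>0$ satisfy \eqref{eq:time}. If $d(x)<k$ and $u_k(x)<t$, then $d(x)\leq(1+e^t)L(t)$.
\end{lemma}
\begin{proof}
	Write $E_t=E_t(u_k)\subset\subset W_k$, and set
	\[F_\rho=E_t\cap\{d>\rho\},\qquad V(\rho)=|F_\rho|.\]
	The function $V$ is non-increasing, and it is absolutely continuous on $[0,\infty)$ by the coarea formula for $d$. Let $\rho\in(0,k)$ be a point where $V$ is differentiable. For $0<h<k-\rho$, we apply Lemma \ref{lemma:test} on $(W_k,f_k^{-2}g)$ with
	\[\phi_h=\min\big\{1,(d-\rho)_+/h\big\}\]
	and with a function $\eta_h$ that equals $1$ on $(-\infty,t-h]$. When expressed in terms of $g$, both integrals in \eqref{eq:test} acquire the weight $f_k^{1-n}$. This weight is at least $1$ everywhere. On the support of $\D\phi_h$ it equals $1$, and there $u_k\geq0$. Hence
	\[\int_M\big|\D\big(\phi_h\,\eta_h(u_k)\big)\big|\leq(1+e^t)\int_{E_t}|\D\phi_h|\leq(1+e^t)\,\frac{V(\rho)-V(\rho+h)}h,\]
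	where the compactly supported function $\phi_h\,\eta_h(u_k)$ is extended by zero to $M$. As $h\to0$ this function tends to $\chi_{F_\rho}$ in $L^1(M)$. By lower semicontinuity,
	\begin{equation}\label{eq:key}
		P(F_\rho)\leq-(1+e^t)\,V'(\rho).
	\end{equation}

	We use \eqref{eq:key} twice. First, the open set $E_t$ contains $\bar{E_0}$, so for small $\rho$ the set $\{d\leq\rho\}$ is a smooth compact region inside $E_t$. If $S(\rho)$ denotes the area of its boundary, then $P(F_\rho)=P(E_t)+S(\rho)$ and $V'(\rho)=-S(\rho)$. Thus \eqref{eq:key} reads $P(E_t)\leq e^tS(\rho)$. Letting $\rho\to0$ we get $P(E_t)\leq e^tP(E_0)$, and so
	\begin{equation}\label{eq:volume}
		V(0)\leq|E_t|\leq\isp^{-1}\big(e^tP(E_0)\big).
	\end{equation}

	Second, for $0<\rho<d(x)$ the open set $F_\rho$ contains $x$, so $V(\rho)>0$. By Lemma \ref{lemma:profile} and \eqref{eq:key}, we have $0<\ip(V(\rho))\leq-(1+e^t)V'(\rho)$ for almost every such $\rho$. Integrating and using \eqref{eq:volume},
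	\[\frac{d(x)}{1+e^t}\leq\int_0^{d(x)}\frac{-V'(\rho)}{\ip(V(\rho))}\,d\rho=\int_{V(d(x))}^{V(0)}\frac{dv}{\ip(v)}\leq L(t).\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:quant}]
	On any bounded subset of $M$ we have $f_k^{-2}g=g$ for all large $k$. By \eqref{eq:gradient}, the functions $u_k$ are therefore locally uniformly Lipschitz as $k\to\infty$. They vanish on $\p E_0$, so a subsequence converges locally uniformly to a locally Lipschitz function $u$ on $M$. We have $u=-\dist_g(\cdot,\p E_0)<0$ in $E_0$ and $u\geq0$ elsewhere. Each $u_k$ is a weak solution for $g$ in $\{0<d<k\}$, so by Theorem \ref{thm:HI}\,(2), $u$ is a weak solution on $M$ with initial condition $E_0$.

	Let $t$ satisfy \eqref{eq:time} and let $x\in E_t(u)$. For large $k$ in the subsequence we have $d(x)<k$ and $u_k(x)<t$. Now Lemma \ref{lemma:diameter} gives \eqref{eq:bound}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

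Under \eqref{eq:hyp}, every $t>0$ satisfies \eqref{eq:time}. All sub-level sets of the solution in Theorem \ref{thm:quant} are then bounded, and they are precompact because $M$ is complete. Uniqueness is Theorem \ref{thm:HI}\,(3). \hfill$\Box$

\begin{remark}[growth of the solution]\label{rmk:growth}
	Let $u$ be the proper solution just obtained, and put $D(t)=\sup_{E_t(u)}d$. The proof of Lemma \ref{lemma:diameter} applies to $u$ on $(M,g)$ itself. Let $0\leq s<t$. Since $u\geq s$ on $\{d>D(s)\}$, Lemma \ref{lemma:test} gives \eqref{eq:key} for $\rho>D(s)$ with $e^{t-s}$ in place of $e^t$. Integrating from $D(s)$, we obtain
	\[D(t)\leq D(s)+(1+e^{t-s})L(t).\]
	As $D(0)=0$, it follows that $D(m)\leq(1+e)\sum_{j=1}^mL(j)$ for $m\in\NN$. If $\ip(v)\geq cv^{(n-1)/n}$ for all $v$, then $L(j)\leq Ce^{j/(n-1)}$, and so $D(m)\leq C'e^{m/(n-1)}$. Taking $m=\lfloor u(x)\rfloor+1$ gives
	\[u(x)\geq(n-1)\log d(x)-C''\qquad\text{on }M\setminus\bar{E_0}.\]
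	This is the optimal rate proved in \cite{Xu_thesis} and \cite[Corollary 1.4]{BMRSX}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BMRSX} L.~Benatti, L.~Mari, M.~Rigoli, A.~G.~Setti and K.~Xu, \textit{Proper solutions of the $1/H$-flow and the Green kernel of the $p$-Laplacian}, arXiv:2512.14591.

\bibitem{FGP} M.~Fogagnolo, G.~Gatti and A.~Pluda, \textit{Scalar curvature, Inverse Mean Curvature Flow for continuous metrics and applications}, arXiv:2612.04138.

\bibitem{FM} M.~Fogagnolo and L.~Mazzieri, \textit{Minimising hulls, $p$-capacity and isoperimetric inequality on complete Riemannian manifolds}, J. Funct. Anal. \textbf{283} (2022), no.~9.

\bibitem{HI} G.~Huisken and T.~Ilmanen, \textit{The inverse mean curvature flow and the Riemannian Penrose inequality}, J. Differential Geom. \textbf{59} (2001), 353--437.

\bibitem{KN} B.~Kotschwar and L.~Ni, \textit{Local gradient estimates of $p$-harmonic functions, $1/H$-flow, and an entropy formula}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{42} (2009), 1--36.

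\bibitem{Maggi} F.~Maggi, \textit{Sets of finite perimeter and geometric variational problems}, Cambridge University Press, 2012.

\bibitem{MRS} L.~Mari, M.~Rigoli and A.~G.~Setti, \textit{On the $1/H$-flow by $p$-Laplace approximation: new estimates via fake distances under Ricci lower bounds}, Amer. J. Math. \textbf{144} (2022), 779--849.

\bibitem{Moser} R.~Moser, \textit{The inverse mean curvature flow and $p$-harmonic functions}, J. Eur. Math. Soc. \textbf{9} (2007), 77--83.

\bibitem{Xu} K.~Xu, \textit{Isoperimetry and the properness of weak inverse mean curvature flow}, Calc. Var. Partial Differential Equations \textbf{63} (2024), Paper No.~216. Numbering follows arXiv:2307.00725.

\bibitem{Xu_obstacle} K.~Xu, \textit{Inverse mean curvature flow with outer obstacle}, arXiv:2405.15181.

\bibitem{Xu_thesis} K.~Xu, \textit{The weak inverse mean curvature flow: existence theories and applications}, Ph.D. thesis, Duke University, 2025.

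\end{thebibliography}

\end{document}
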